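\documentclass[12pt]{iopart}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill\rule{1.4ex}{1.4ex}\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title[Photon Cost of Stationary Correlations]{Near-Maximal Stationary Quantum Correlations Between Two Atoms in an Undriven Lossy Cavity and Their Photon Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We have determined how much permanent entanglement a decaying cavity field can leave between two initially separable atoms, with no drive, measurement or time-dependent parameter. The known stationary concurrences are $1/2$ for equal couplings and $3\sqrt3/8\approx0.65$ for unequal couplings. It is shown that photons stored in the cavity remove these limits. One photon gives a concurrence above $0.777$ and a stationary violation of the CHSH inequality. With $n$ photons, a product state relaxes to a state of concurrence $1-\Lambda/n+O(n^{-3/2})$, where $\Lambda<3$, and its quantum discord and CHSH value approach their maxima. This rate is optimal. For all couplings, detunings and decay rates, and all initial states with separable atoms and mean photon number at most $n$, the concurrence deficit is at least $(4/9-o(1))/n$.
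\end{abstract}
\pacs{03.65.Ud, 03.65.Yz, 03.67.Bg, 42.50.Pq}
\maketitle

\section{Introduction}

Entanglement, Bell nonlocality and quantum discord usually disappear when a system loses energy to its surroundings. A common environment is an exception. Two atoms that radiate into the same mode have an entangled dark state, and any population that reaches this state stays there. It is natural to ask how much correlation can be obtained by preparing separable atoms in a leaky cavity and simply waiting.

Altintas and Eryigit~\cite{ae} studied this problem for equal couplings and two excitations. They found that atoms of equal frequency prepared in $\ket{e_A,g_B,1}$ reach a stationary state with concurrence $1/2$ and discord $0.412$, whatever the detuning and the decay rate. This state does not violate the CHSH inequality. Maniscalco {\it et al.}~\cite{man} solved the one-excitation problem with unequal couplings and obtained the larger value $3\sqrt3/8\approx0.65$ from a product state; the detuned case is treated in Ref.~\cite{fra}. In both situations the dark population is conserved, so the decay only uncovers an overlap that was present initially. To our knowledge, $0.65$ is the largest stationary concurrence reported for this model with separable atoms.

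Higher entanglement has been obtained with additional resources. These include photodetection~\cite{ple}, controlled sweeps~\cite{mar,qui}, classical drives~\cite{wan,rei,rub}, and injected two-photon wave packets in waveguides with delay~\cite{cal,tri}. The effect of unequal couplings on transient and driven entanglement has also been examined recently~\cite{dey}.

In the present paper we keep the master equation of Ref.~\cite{ae} and show that none of these resources is needed. Slightly unequal couplings give the two atoms different Stark shifts, proportional to the photon number. The ring-down of the field therefore sweeps the atoms into mutual resonance, and this can carry $\ket{e_A,g_B}$ into the dark state. We prove that the stationary concurrence can be brought to within $3/n$ of unity with a large number $n$ of photons. We also prove that no parameters and no initial state with separable atoms improve on the order $1/n$.

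Errors of order $1/n$ are familiar for gates driven by quantized fields~\cite{gea,oza}. Those bounds do not give ours, which concerns the preparation of a single state by a transfer that conserves the atomic energy. Three of our tools are standard: conserved quantities of master equations~\cite{alb}, the dispersive exchange Hamiltonian~\cite{zhe}, and the two-level model with an exponential coupling due to Demkov~\cite{dem}.

Section~\ref{model} defines the model and the measures. The stationary states are found in Sec.~\ref{stat}. The effect of initial photons is derived in Secs.~\ref{disp} and~\ref{opt}, and the converse bound is proved in Sec.~\ref{low}. Section~\ref{conc} collects the conclusions.

\section{The Model and Correlation Measures}\label{model}

Two two-level atoms $A$ and $B$ couple to one mode with strengths $g_1,g_2>0$ and detunings $\delta_1=\omega_A-\omega$, $\delta_2=\omega_B-\omega$. We set $\hbar=1$, $N=a^\dagger a$ and $L=g_1\sigma_-^A+g_2\sigma_-^B$. In the frame rotating at $\omega_A$,
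\begin{eqnarray}
H&=&-\delta_1N+(\delta_2-\delta_1)\proj{e_B}+a^\dagger L+aL^\dagger,\nonumber\\
\dot\rho&=&-i[H,\rho]+\kappa\,a\rho a^\dagger-\frac{\kappa}{2}(N\rho+\rho N),\qquad \kappa>0.\label{me}
\end{eqnarray}
We abbreviate $\ket{e_A,g_B}$ as $\ket{eg}$, and so on. Put
\[
G^2=g_1^2+g_2^2,\qquad c=2g_1g_2/G^2,\qquad s=(g_2^2-g_1^2)/G^2,
\]
so that $c^2+s^2=1$. The dark and bright states are
\[
\ket d=(g_2\ket{eg}-g_1\ket{ge})/G,\qquad \ket b=(g_1\ket{eg}+g_2\ket{ge})/G.
\]
They obey $L\ket d=0$ and $L\ket b=G\ket{gg}$, while $L\ket{ee}=G\ket u$ with $\ket u=c\ket b+s\ket d$. We write $\Pi=\proj d$ and $Z=\proj{ee}-\proj{gg}$.

The space with $m+1$ excitations will be called sector $m$. Its basis is
\[
\ket{ee,m-1},\qquad\ket{b,m},\qquad\ket{d,m},\qquad\ket{gg,m+1},
\]
where vectors with negative photon number are omitted. Within a sector we drop the photon label. Then $N=m-Z$, and $a$ maps sector $m$ to sector $m-1$ by the matrix $\sqrt{m-Z}$. For $\delta_1=\delta_2=\delta$, the operator $H-i\kappa N/2$ in sector $m$ equals, up to a real constant,
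\begin{eqnarray}
K_m&=&\delta Z+V_m-\frac{i\kappa}{2}(m-Z),\nonumber\\
V_m&=&G\sqrt m\,\ket{ee}\bra u+G\sqrt{m+1}\,\ket{gg}\bra b+{\rm h.c.}\label{K}
\end{eqnarray}

For the atomic state $\rho_{AB}$ we use three measures. The concurrence $C$ is the convex roof of $2|\psi_{ee}\psi_{gg}-\psi_{eg}\psi_{ge}|$~\cite{woo}. The quantity $\mathcal B$ is the largest CHSH value, and $\mathcal B>2$ signals nonlocality. Every two-qubit state obeys $\mathcal B\le2\sqrt{1+C^2}$~\cite{ver}. The discord~\cite{oll} is
\[
D=S(\rho_B)-S(\rho_{AB})+\min\sum_jp_jS(\rho_{A|j})\ \ge\ S(\rho_B)-S(\rho_{AB}),
\]
where the minimum is over measurements on $B$ and entropies are in bits.

A subscript $\infty$ denotes the limit $t\to\infty$. We define $C^*(n)$ as the supremum of $C_\infty$ over all $g_1,g_2,\delta_1,\delta_2,\kappa$ and all initial states with $\langle N\rangle\le n$ and separable $\rho_{AB}(0)$. Initial correlations between the atoms and the field are allowed.

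\section{Results}

\begin{theorem}\label{main}
(a) There are constants $\beta_*\in(1,\sqrt2)$, $y_*\in(0,4)$ and $\Lambda<3$ with the following property. Choose
\begin{equation}\label{par}
s=\frac{y_*}{2\beta_*n},\qquad \delta_1=\delta_2=n^2G,\qquad \kappa=\frac{G}{\beta_*n^2}.
\end{equation}
Then, as $n\to\infty$, the initial product state $\ket{eg,n}$ gives
\begin{eqnarray*}
C_\infty=1-\Lambda/n+O(n^{-3/2}),\\
\mathcal B_\infty=2\sqrt2-O(1/n),\qquad D_\infty=1-O(n^{-1}\log n).
\end{eqnarray*}
If the Fock state is replaced by a coherent state of mean photon number $n$, then still $C_\infty=1-O(1/n)$.

(b) The order $1/n$ is optimal:
\[
\frac49\le\liminf_{n\to\infty}n[1-C^*(n)]\le\limsup_{n\to\infty}n[1-C^*(n)]\le\Lambda<3.
\]
\end{theorem}

Since $\mathcal B\le2\sqrt{1+C^2}$, the least possible value of $2\sqrt2-\mathcal B_\infty$ is also of exact order $1/n$.

\subsection{Effects of Cavity Decay-Stationary States}\label{stat}

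Let $\rho_m$ be the diagonal block of $\rho$ in sector $m$.

\begin{lemma}\label{L1}
If $\delta_1\ne\delta_2$, every state tends to $\ket{gg,0}$. If $\delta_1=\delta_2$, every state tends to a state supported on $\ket{d,0}$ and $\ket{gg,0}$, and
\begin{equation}\label{CP}
C_\infty=cP,\qquad \mathcal B_\infty\ge2\sqrt2\,C_\infty,\qquad P=\sum_{m\ge0}{\rm Tr}[X_m\rho_m(0)].
\end{equation}
Here $P$ is the final dark population, $X_0=\Pi$, and $X_m$ for $m\ge1$ is the unique solution of
\begin{equation}\label{lyap}
i(K_m^\dagger X_m-X_mK_m)+\kappa\,a^\dagger X_{m-1}a=0.
\end{equation}
Moreover $X_m\ge0$ and $\|X_m\|\le\|X_{m-1}\|\le1$.
\end{lemma}

\pf A unit eigenvector of $K=H-i\kappa N/2$ in a given sector has an eigenvalue with imaginary part $-\kappa\langle N\rangle/2$. A real eigenvalue thus requires an empty cavity and an atomic vector annihilated by $L$. This leaves $\ket{gg,0}$ and, only if $\delta_1=\delta_2$, $\ket{d,0}$. These are eigenvectors of $K^\dagger$ too. On their orthogonal complement, $e^{-iKt}$ decays exponentially in each sector. The blocks satisfy
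\begin{equation}\label{blocks}
\dot\rho_m=-i(K\rho_m-\rho_mK^\dagger)+\kappa\,a\rho_{m+1}a^\dagger .
\end{equation}

Suppose first that finitely many sectors are occupied. Downward induction on $m$ shows that all populations outside the undamped vectors decay exponentially. By positivity, so do the associated coherences. The derivatives of the remaining matrix elements are combinations of decaying ones, so $\rho(t)$ converges.

For $\delta_1=\delta_2$ and $m\ge1$, the spectrum of $K_m$ lies in the open lower half-plane. Hence (\ref{lyap}) has the unique solution
\[
X_m=\kappa\int_0^\infty e^{iK_m^\dagger t}a^\dagger X_{m-1}a\,e^{-iK_mt}\,dt.
\]
This map is positive. It sends the identity to the identity because $\kappa N=i(K_m-K_m^\dagger)$, and the norm bound follows. By (\ref{lyap}) and (\ref{blocks}), $\sum_m{\rm Tr}[X_m\rho_m(t)]$ is constant, which gives the formula for $P$. These statements extend to all initial states by truncation, since the evolution contracts the trace norm.

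Finally, a unit vector $x\ket d+x'\ket{gg}$ has concurrence $c|x|^2$. Every decomposition of the limit state therefore has average concurrence $cP$. Its spin correlation matrix in the $xy$ plane is $-cP$ times the identity, so measurements in this plane give the CHSH value $2\sqrt2\,cP$. \epf

The earlier values are special cases. For $s=0$, Eq.~(\ref{lyap}) is solved by $X_m=\Pi$. A separable state has singlet population at most $1/2$, so with equal couplings no field can improve on the value of Ref.~\cite{ae}. The state $\ket{eg,0}$ gives $c(1+s)/2$, whose maximum is the value $3\sqrt3/8$ of Ref.~\cite{man}. We now use unequal couplings and photons together.

\subsection{Effects of Initial Photons-Large Detuning}\label{disp}

Let $\delta_1=\delta_2=\delta>0$ and $\beta=G^2/(\kappa\delta)$. In three-dimensional real space with standard basis $e_1,e_2,e_3$, put $q=(c,0,s)$ and $w_m=e_3+2ms\,q$. Define $r_m$ by
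\begin{equation}\label{rec}
r_0=e_3,\qquad r_m-r_{m-1}=\frac\beta m\,w_m\times r_m .
\end{equation}
The next lemma compares this recursion with the full master equation.

\begin{lemma}\label{L2}
If $\delta\ge G\sqrt{3m}$, then
\begin{equation}\label{err}
\left|\bra{eg}X_m\ket{eg}-\frac{1+q\cdot r_m}{2}\right|\le17\,\frac{G\sqrt m}{\delta}\,[1+\beta(1+m|s|)].
\end{equation}
\end{lemma}

\pf The case $m=0$ is immediate. Let $Q=\proj d+\proj b$ and
\[
S_m=Q-ZV_mQ/\delta,\qquad h_m=-QV_mZV_mQ/\delta .
\]
From (\ref{K}), $h_m=\kappa\beta(\proj b-ms\,\sigma)$ with $\sigma=\proj{eg}-\proj{ge}$. Thus $\|h_m\|\le\kappa\beta(1+m|s|)$. Direct multiplication gives
\begin{eqnarray*}
K_mS_m&=&S_m(h_m-i\kappa m/2)+(ZV_mh_m-i\kappa V_mQ/2)/\delta,\\
aS_m&=&\sqrt m\,S_{m-1}+(G/\delta)\ket{gg}\bra b .
\end{eqnarray*}
For $m\ge1$ we have $\|V_mQ\|\le G\sqrt{3m}$ and $\|S_m\|\le\sqrt2$. Multiply (\ref{lyap}) by $S_m^\dagger$ on the left and $S_m$ on the right. The matrices $Y_m=S_m^\dagger X_mS_m$ then satisfy $Y_0=\Pi$ and
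\[
Y_m-\frac{i[h_m,Y_m]}{\kappa m}=Y_{m-1}+E_m,\qquad
\|E_m\|\le\frac{6G}{\delta\sqrt m}\left(1+\frac{\|h_m\|}{\kappa}\right).
\]
The inverse of the map on the left is $Y\mapsto\kappa m\int_0^\infty e^{-\kappa mt}e^{ih_mt}Ye^{-ih_mt}dt$, which is a contraction. Let $\bar Y_m$ solve the same recursion with all $E_k=0$. Since $\sum_{k\le m}k^{-1/2}\le2\sqrt m$,
\[
\|Y_m-\bar Y_m\|\le12\,(G\sqrt m/\delta)[1+\beta(1+m|s|)].
\]
Also $\|Y_m-QX_mQ\|\le(1+\sqrt2)\|S_m-Q\|\le5G\sqrt m/\delta$.

Let $\tau$ be the vector of Pauli matrices in the basis $\ket d,\ket b$. Then $\sigma=q\cdot\tau$ and $h_m=\kappa\beta(1-w_m\cdot\tau)/2$. Substituting $\bar Y_m=(1+r_m\cdot\tau)/2$ gives (\ref{rec}), and $\bra{eg}\bar Y_m\ket{eg}=(1+q\cdot r_m)/2$. \epf

A closed formula follows if we take $\delta/G\to\infty$ at fixed $\beta$, and then $\beta\to\infty$. In this limit (\ref{rec}) makes $r_m$ the orthogonal projection of $r_{m-1}$ onto $w_m$. For $s>0$ define $\theta_m\in(0,\pi/2)$ by $\tan\theta_m=(2m+1)s/c$. The angle between $w_m$ and $q$ is $\pi/2-\theta_m$, so the initial state $\ket{eg,m}$ gives
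\begin{equation}\label{adi}
C_\infty\to\frac c2\left[1+\sin\theta_m\prod_{k=1}^m\cos(\theta_k-\theta_{k-1})\right].
\end{equation}

For the state $\ket{eg,1}$ of Ref.~\cite{ae}, take $g_1:g_2=2:3$, so that $s=5/13$ and $c=12/13$. Then
\[
C_\infty\to\frac c2\left[1+\frac{3s(1+2s^2)}{1+8s^2}\right]=\frac{5388}{6929}=0.7776\ldots
\]
Hence there are finite parameters for which one photon yields $C_\infty>0.777$ and $\mathcal B_\infty>2.19$.

This regime also needs no special photon statistics. The increments $\theta_k-\theta_{k-1}$ are at most $2s/c$ and sum to less than $\pi/2$. Therefore the bracket in (\ref{adi}) is at least
\[
2-\frac{c^2}{2(2m+1)^2s^2}-\frac{\pi s}{2c}.
\]
By (\ref{CP}), an arbitrary field state gives the average of (\ref{adi}) over its photon distribution. Choosing first $s$ small and then the field bright, we see that even an initially thermal field brings $C_\infty$ arbitrarily close to one.

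\subsection{Effects of Initial Photons-Optimal Scaling}\label{opt}

Optimizing the last estimate over $s$ gives a deficit of order $m^{-2/3}$. To reach order $1/m$ we keep $\beta$ finite and arrange that the nonadiabatic error cancels. The continuum form of (\ref{rec}) is
\begin{equation}\label{ode}
r'(y)=\left(e_1+\frac\beta y\,e_3\right)\times r(y),\qquad r(0)=e_3 .
\end{equation}
With $y\propto e^{-\kappa t}$, this is the Bloch equation of the exponential model~\cite{dem}. Comparing power series shows that it has the entire solution $r=(U,W',W)$, where
\begin{eqnarray}
W(y)&=&\sum_{k\ge0}(-1)^k\mu_k\frac{y^{2k}}{(2k)!},\qquad \mu_k=\prod_{j=1}^k\frac{(2j-1)^2}{(2j-1)^2+\beta^2},\label{W}\\
U(y)&=&-\beta\int_0^y\frac{W'(v)}{v}\,dv.\nonumber
\end{eqnarray}
Equation (\ref{ode}) implies $|r(y)|=1$.

\begin{lemma}\label{L3}
There are $\beta_*\in(1,\sqrt2)$ and $y_*\in(0,4)$ such that, for $\beta=\beta_*$,
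\[
r(y_*)=e_1,\qquad \Lambda:=\frac{y_*}{4}\int_0^{y_*}|r'(y)|^2dy<3.
\]
\end{lemma}

\pf Put $x=y^2$. In (\ref{W}) the ratio of term $k$ to term $k-1$ is
\[
-\frac{(2k-1)x}{2k[(2k-1)^2+\beta^2]}.
\]
For $x\le16$ and $k\ge3$ its modulus is below one, so the usual bounds for alternating series apply. For $\beta^2=1$ and $x=12$,
\[
W\le1-3+\frac{27}{10}-\frac{27}{26}+\frac{567}{2600}<0.
\]
For $\beta^2=2$ and $0<x\le16$,
\[
3W\ge3-\frac x2+\frac{3x^2}{88}\left[1-\frac{5x}{162}\left(1-\frac{7x}{408}\left(1-\frac{9x}{830}\right)\right)\right].
\]
The square bracket is at least $1-(5x/162)(1-0.014x)$. This expression decreases on $[0,16]$ and exceeds $0.616>11/18$ at $x=16$. Hence $3W>(x-12)^2/48\ge0$. By continuity, $\min_{0\le y\le4}W=0$ for some $\beta_*\in(1,\sqrt2)$. Let $y_*$ be a minimizer.

Clearly $y_*\ne0$. At $x=16$ and $1\le\beta^2\le2$, the differentiated series gives in the same way
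\begin{eqnarray*}
\fl(1+\beta^2)\frac{dW}{dx}\ge-\frac12+\frac{12}{9+\beta^2}\left[1-\frac{20}{25+\beta^2}\left(1-\frac{56}{3(49+\beta^2)}\left(1-\frac{18}{81+\beta^2}\right)\right)\right]\\
\ge-\frac12+\frac{12}{25+\beta^2}\,\frac{10.6+\beta^2}{9+\beta^2}\ge-\frac12+\frac{12}{27}\cdot\frac{12.6}{11}>0.
\end{eqnarray*}
Here the outer round bracket was bounded by $0.72$. Thus $y_*\ne4$, and $W(y_*)=W'(y_*)=0$. It follows that $U(y_*)=\pm1$. Integration by parts fixes the sign:
\[
U(y_*)=\frac{\beta_*}{y_*}+\beta_*\int_0^{y_*}\frac{1-W(v)}{v^2}\,dv>0 .
\]

To bound $\Lambda$, write $\mu_k=\mu_\infty\prod_{j\ge1}[1+\beta^2(2k+2j-1)^{-2}]$. Each factor is the $2k$-th moment of a positive measure on $[0,1]$, because
\[
(2k+2j-1)^{-2}=\int_0^1v^{2k}\,v^{2j-2}\ln(1/v)\,dv .
\]
Products and limits of such moment sequences are again moment sequences. Hence $W(y)=\int\cos(vy)\,d\mu(v)$ for a probability measure $\mu$. This gives $|W''|\le\mu_1$ and $|W'|\le\mu_1y$, where $\mu_1=1/(1+\beta_*^2)<1/2$.

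Consequently $U'^2+W''^2\le(\beta_*^2+1)\mu_1^2=\mu_1$. On $[0,y_*]$ we have $0\le W\le1$, and $W'$ vanishes at both ends. So
\[
\int_0^{y_*}W'^2dy=-\int_0^{y_*}\left(W-\frac12\right)W''dy\le\frac{\mu_1y_*}{2}.
\]
Altogether $\Lambda\le3\mu_1y_*^2/8<3$. \epf

\noindent{\it Proof of Theorem~\ref{main}(a).} The parameters (\ref{par}) give $\beta=\beta_*$. Let $\Delta=y_*/n=2\beta s$ and $y_m=m\Delta$, and let $A_m$ be the antisymmetric matrix of $v\mapsto(\beta/m)w_m\times v$. All estimates below are uniform in $1\le m\le2n$.

Equation (\ref{rec}) reads $(1-A_m)r_m=r_{m-1}$. Since $|q-e_1|=O(1/n)$, Eq.~(\ref{ode}) gives $A_mr(y_m)=\Delta r'(y_m)+O(n^{-2})$. By Taylor's theorem,
\[
(1-A_m)r(y_m)=r(y_{m-1})+O(n^{-2}).
\]
Because $\|(1-A_m)^{-1}\|\le1$, we obtain $|r_m-r(y_m)|=O(m/n^2)$. Because $\|A_m\|=O(1/m)$, we also obtain
\[
r_m-r_{m-1}=A_mr_m=\Delta r'(y_m)+O(n^{-2}).
\]
This increment is orthogonal to $r_m$, so $|r_{m-1}|^2-|r_m|^2=|r_m-r_{m-1}|^2$. Summing,
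\begin{equation}\label{pyth}
2(1-q\cdot r_m)=\sum_{k=1}^m|r_k-r_{k-1}|^2+|r_m-q|^2 .
\end{equation}

At $m=n$ the sum is $4\Lambda/n+O(n^{-2})$. The last term is $O(n^{-2})$, since $r(y_*)=e_1$. The error (\ref{err}) is $O(n^{-3/2})$ and $1-c=O(n^{-2})$. Lemma~\ref{L1} now gives the claims for $C_\infty$ and $\mathcal B_\infty$. No coherence between sectors is ever created, so the final atomic state is $P\Pi+(1-P)\proj{gg}$. With $H_2$ the binary entropy,
\[
1\ge D_\infty\ge H_2(P(1-s)/2)-H_2(P)=1-O(n^{-1}\log n).
\]

For general $m\le2n$, Eqs.~(\ref{err}) and (\ref{pyth}) give
\[
1-\bra{eg}X_m\ket{eg}=O(1/n)+O((m-n)^2/n^2).
\]
A coherent state has photon variance $n$, and its weight on $m>2n$ is at most $1/n$. Averaging over $m$ gives $C_\infty=1-O(1/n)$. \epf

\subsection{Limits on Stationary Entanglement-Arbitrary Separable Atoms}\label{low}

It remains to prove the lower bound in Theorem~\ref{main}(b). No assumption is made here on $\delta/G$ or $\kappa/G$. The idea is that the best state in sector $m$ must turn away from $\ket d$ as $m$ grows, and a turn through a small angle $\vartheta$ between neighbouring sectors costs a probability of about $\vartheta^2$.

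Take any sequence of admissible parameters and initial states with $n\to\infty$ and $n(1-C_\infty)\to\ell<\infty$. We must show that $\ell\ge4/9$. By Lemma~\ref{L1}, for large $n$ we have $\delta_1=\delta_2$ and
\[
s^2\le2(1-c)=O(1/n),\qquad 1-P\le(\ell+o(1))/n .
\]
Let $p_m={\rm Tr}\,\rho_m(0)$. When $p_m>0$, let $f_m=1-{\rm Tr}[X_m\rho_m(0)]/p_m$, with $X_{-1}=0$. Then
\begin{equation}\label{mom}
\sum_mp_mf_m=1-P,\qquad \sum_{m\ge0}mp_m\le n+2 .
\end{equation}
Call an occupied sector {\it good} if $0\le m\le n^2$ and $f_m\le n^{-1/2}$. By Markov's inequality the good sectors have total weight $1-o(1)$. Let $\bar m$ be the largest good index.

Let $\lambda_m=\|X_m\|$, let $\psi_m$ be a corresponding unit eigenvector, and put
\[
\eta_m=\lambda_{m-1}-\lambda_m\ge0,\qquad\alpha_m=\arccos|\langle d|\psi_m\rangle|.
\]
Monotonicity gives $\lambda_m\ge1-n^{-1/2}$ for all $m\le\bar m$. Only such $m$ are considered below.

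We need three consequences of (\ref{lyap}). Using $K_m^\dagger=K_m+i\kappa N$, take its expectation in $\psi_m$, apply it to $\psi_m$, and take its trace:
\begin{eqnarray}
\lambda_m\langle\psi_m|N|\psi_m\rangle=\langle a\psi_m|X_{m-1}|a\psi_m\rangle,\label{I1}\\
i(\lambda_m-X_m)K_m\psi_m=\kappa\,a^\dagger(\lambda_m-X_{m-1})a\psi_m,\label{I2}\\
{\rm Tr}[(m-Z)X_m]={\rm Tr}[(m-Z)X_{m-1}].\label{I3}
\end{eqnarray}
For $m\ge2$ the matrix of $a$ is invertible. With $\phi_m=a\psi_m/\|a\psi_m\|$, Eq.~(\ref{I1}) becomes
\begin{equation}\label{I4}
\lambda_m=\langle\phi_m|X_{m-1}|\phi_m\rangle .
\end{equation}

\medskip\noindent{\it Step 1: $X_m\to\Pi$ for each fixed $m$.}
Begin with $m=1$. It suffices to treat subsequences on which $X_1\to X$, $\psi_1\to\psi$, and $z=(\delta+i\kappa/2)/G$ has a finite or infinite limit. Then $X\psi=\psi$. Equation (\ref{I1}) gives $\psi_b=\psi_{gg}=0$, and (\ref{I3}) gives
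\begin{equation}\label{tr1}
\bra dX\ket d+\bra bX\ket b+2\bra{gg}X\ket{gg}=1 .
\end{equation}
In particular ${\rm Tr}\,X\le2$. There are three cases.

(i) Suppose $|z|\to\infty$. Then $(K_1-\delta)/(Gz)\to-N$, which has a simple zero eigenvalue with eigenvector $\ket{ee}$. So $K_1$ has unit eigenvectors $\chi\to\ket{ee}$. The $d$ and $b$ rows of the eigenvalue equation give
\[
\frac{\chi_d}{\chi_b}=\frac{s\chi_{ee}}{c\chi_{ee}+\sqrt2\chi_{gg}}\to0 .
\]
The expectation of (\ref{lyap}) in $\chi$ gives
\[
\langle\chi|X_1|\chi\rangle=\frac{|\chi_d|^2}{\langle\chi|N|\chi\rangle}\le\left|\frac{\chi_d}{\chi_b}\right|^2\to0.
\]
Thus $X\ket{ee}=0$, so $\psi\propto\ket d$, and (\ref{tr1}) forces $X=\Pi$.

(ii) Suppose the limit of $z$ is finite and not real. Then $X$ solves (\ref{lyap}) with $s=0$ and a positive decay rate. The unique solution is $\Pi$.

(iii) Suppose $z$ tends to a real number $z_0$. Then $X$ commutes with $F=z_0Z+V_1/G$, evaluated at $s=0$. This matrix acts as
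\[
F\ket d=0,\qquad F\ket{ee}=z_0\ket{ee}+\ket b,\qquad F\ket b=\ket{ee}+\sqrt2\ket{gg}.
\]
If $\psi_{ee}\ne0$, then $\psi$, $F\psi$ and $F^2\psi$ are independent eigenvectors of $X$ with eigenvalue one. This contradicts ${\rm Tr}\,X\le2$. So $\psi\propto\ket d$, and (\ref{tr1}) gives $X=\Pi+x\proj{ee}$ for some $x$. Commutation with $F$ forces $x=0$.

For $m\ge2$ we use induction. If $X_{m-1}\to\Pi$, then (\ref{I4}) shows that $\phi_m$, and hence $\psi_m$, tends to $\ket d$ up to a phase. So $\bra dX_m\ket d\to1$. The right side of (\ref{I3}) tends to $m$, and $m-Z\ge1$. All other diagonal entries of $X_m$ must therefore tend to zero, and $X_m\to\Pi$.

\medskip\noindent{\it Step 2: a uniform spectral gap.}
Put $z_k={\rm Tr}(ZX_k)\in[-1,1]$. For $m>M\ge1$, Eq.~(\ref{I3}) and summation by parts give
\[
|{\rm Tr}\,X_m-{\rm Tr}\,X_M|=\left|\sum_{k=M+1}^m\frac{z_k-z_{k-1}}{k}\right|\le\frac{2}{M+1}.
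\]
Since $M$ is arbitrary, Step 1 shows that ${\rm Tr}\,X_m\to1$ uniformly in $m\le\bar m$. As $\lambda_m\to1$ uniformly too,
\begin{equation}\label{gap}
\max_{m\le\bar m}\bigl\|X_m-\proj{\psi_m}\bigr\|\to0 .
\end{equation}
The gap below the top eigenvalue of each $X_m$ is thus at least a common number $\Gamma=1-o(1)$. We may assume $\Gamma\ge3/4$.

\medskip\noindent{\it Step 3: strongly damped sectors.}
Let $m_0=\sqrt n\,\kappa^2/G^2$. We have $V_k\ket d=sG\sqrt k\ket{ee}$, and the off-diagonal entries of $X_k$ have modulus at most $1/2$. The $dd$ entry of (\ref{lyap}) therefore gives
\[
|\bra d(X_k-X_{k-1})\ket d|\le\frac{|s|G}{\kappa\sqrt k}.
\]
For $m\le m_0$ it follows that $1-\bra dX_m\ket d\le2|s|n^{1/4}\to0$. By (\ref{gap}), $\alpha_m\to0$ uniformly for $m\le\min(m_0,\bar m)$.

\medskip\noindent{\it Step 4: the angle gained in one of the remaining sectors.}
Let $m\ge2$ and $m>m_0$. Write $\psi=\psi_m$, $\phi=\phi_m$ and $\alpha=\alpha_m$. By (\ref{I4}),
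\[
\Gamma\,(1-|\langle\phi|\psi_{m-1}\rangle|^2)\le\eta_m\le n^{-1/2}.
\]
Let $\alpha'=\arccos|\langle d|\phi\rangle|$. The triangle inequality for angles between rays yields
\begin{equation}\label{a1}
\alpha'\le\alpha_{m-1}+(1+o(1))\sqrt{\eta_m}.
\end{equation}

We now show that $\alpha'$ is very close to $\alpha$. By (\ref{I4}),
\[
\|(\lambda_m-X_{m-1})\phi\|^2=\langle\phi|X_{m-1}^2|\phi\rangle-\lambda_m^2\le\lambda_m\eta_m\le\eta_m .
\]
Let $\xi$ be the component of $K_m\psi$ orthogonal to $\psi$. Equation (\ref{I2}) and the gap give
\[
\|\xi\|\le\kappa(m+1)\sqrt{\eta_m}/\Gamma\le2\kappa m\sqrt{\eta_m}.
\]
The matrix $K_m$ has equal diagonal entries on $\ket d$ and $\ket b$. Hence, for one complex number $\nu$,
\begin{eqnarray*}
sG\sqrt m\,\psi_{ee}=\nu\psi_d+\xi_d,\\
cG\sqrt m\,\psi_{ee}+G\sqrt{m+1}\,\psi_{gg}=\nu\psi_b+\xi_b .
\end{eqnarray*}
Eliminate $\nu$, and use $1-c\le|s|$ and $\sqrt{1+1/m}-1\le1/(2m)$. This gives
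\begin{equation}\label{bal}
|\psi_d|\,|\psi_{ee}+\psi_{gg}|\le\frac{2\kappa\sqrt{m\eta_m}}{G}+2|s|+\frac1{2m}.
\end{equation}

Let $\zeta=|\psi_{ee}|^2-|\psi_{gg}|^2$ and $R=\sqrt{1-\zeta/m}\ge1/\sqrt2$. Since $a=\sqrt{m-Z}$, we have $\cos\alpha'=\cos\alpha/R$. Also $|\zeta|\le\sqrt2\sin\alpha\,|\psi_{ee}+\psi_{gg}|$. If $\alpha=0$, then $\alpha'=0$. Otherwise
\begin{eqnarray*}
|\sin(\alpha-\alpha')|&=&\frac{\cos\alpha}{R}\left|\sin\alpha-\sqrt{\sin^2\alpha-\zeta/m}\right|\\
&\le&\frac{|\zeta|\cos\alpha}{mR\sin\alpha}\le\frac2m\,|\psi_d|\,|\psi_{ee}+\psi_{gg}| .
\end{eqnarray*}
We have $|\alpha-\alpha'|\le(\pi/2)|\sin(\alpha-\alpha')|$, and $\kappa/(G\sqrt m)\le n^{-1/4}$ because $m>m_0$. Combining these facts with (\ref{a1}) and (\ref{bal}),
\begin{equation}\label{step}
\alpha_m\le\alpha_{m-1}+(1+o(1))\sqrt{\eta_m}+\frac{2\pi|s|}{m}+\frac{\pi}{2m^2},
\end{equation}
where $o(1)$ is uniform in $m$.

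\medskip\noindent{\it Step 5: summation.}
Fix an integer $M\ge1$. By Steps 1 and 3, $\alpha_m=o(1)$ uniformly for $m\le\max(M,m_0)$. For larger $m$, sum (\ref{step}). The Cauchy--Schwarz inequality gives $\sum_{k\le m}\sqrt{\eta_k}\le\sqrt{m(1-\lambda_m)}$. The other terms add up to at most $2\pi|s|\ln(n^2)+\pi/(2M)$. Since $|s|\ln n\to0$ and $M$ is arbitrary,
\begin{equation}\label{angle}
\alpha_m\le(1+o(1))\sqrt{m(1-\lambda_m)}+o(1)
\end{equation}
uniformly in $m\le\bar m$.

In a good sector $1-\lambda_m\le f_m\le n^{-1/2}$. By (\ref{gap}), $\rho_m(0)/p_m$ then differs from $\proj{\psi_m}$ by $o(1)$, uniformly. On the other hand, the dark population of a separable state is at most the largest squared Schmidt coefficient of $\ket d$, which is $(1+|s|)/2$. Therefore
\[
\sum_{\rm good}p_m\sin^2\alpha_m\ge\frac12-o(1).
\]
Use the elementary inequality $\sin^2\alpha\le3\alpha/4$, then (\ref{angle}), Cauchy--Schwarz and (\ref{mom}):
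\[
\frac12\le\frac34(1+o(1))\sum_{\rm good}p_m\sqrt{mf_m}+o(1)\le\frac34\sqrt\ell+o(1).
\]
Hence $\ell\ge4/9$. The upper bound in Theorem~\ref{main}(b) follows from part (a), and the proof is complete. \epf

\section{Conclusion}\label{conc}

We have studied the permanent correlations that a freely decaying cavity field leaves between two initially separable atoms. With unequal transition frequencies nothing survives. With equal frequencies and equal couplings, the concurrence $1/2$ of Ref.~\cite{ae} cannot be exceeded by any field. With unequal couplings, the departing photons transfer population into the dark state. One photon already beats the value $3\sqrt3/8$ and leaves a permanent CHSH violation. Bright Fock, coherent or thermal fields give states arbitrarily close to a Bell state.

The smallest concurrence deficit at mean photon number $n$ is of exact order $1/n$, with a coefficient asymptotically between $4/9$ and $3$. We have not determined the exact coefficient. As in Ref.~\cite{ae}, atomic emission into other modes is neglected. Our construction uses a large detuning and a slowly decaying cavity, so it requires atoms that stay coherent throughout the ring-down. The optimal trade-off with a finite atomic lifetime remains open.

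\section*{References}
\begin{thebibliography}{99}
\bibitem{ae} Altintas F and Eryigit R 2011 Quantum correlations between identical and unidentical atoms in a dissipative environment, arXiv:1105.2222
\bibitem{man} Maniscalco S, Francica F, Zaffino R L, Lo Gullo N and Plastina F 2008 {\it Phys. Rev. Lett.} {\bf 100} 090503 (arXiv:0710.3914)
\bibitem{fra} Francica F, Maniscalco S, Piilo J, Plastina F and Suominen K-A 2009 {\it Phys. Rev. A} {\bf 79} 032310 (arXiv:0812.1886)
\bibitem{ple} Plenio M B, Huelga S F, Beige A and Knight P L 1999 {\it Phys. Rev. A} {\bf 59} 2468
\bibitem{mar} Marr C, Beige A and Rempe G 2003 {\it Phys. Rev. A} {\bf 68} 033817
\bibitem{qui} Quintana C M {\it et al.} 2013 {\it Phys. Rev. Lett.} {\bf 110} 173603
\bibitem{wan} Wang X and Schirmer S G 2010 arXiv:1005.2114
\bibitem{rei} Reiter F, Kastoryano M J and S{\o}rensen A S 2011 arXiv:1110.1024
\bibitem{rub} Rubies-Bigorda O, Yelin S F, Asenjo-Garcia A and Masson S J 2026 arXiv:2609.03040
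\bibitem{cal} Calaj\`o G, Fang Y-L L, Baranger H U and Ciccarello F 2019 {\it Phys. Rev. Lett.} {\bf 122} 073601
\bibitem{tri} Trivedi R {\it et al.} 2020 arXiv:2009.08602
\bibitem{dey} Dey A 2024 arXiv:2406.09542; Dey A 2026 arXiv:2603.20866
\bibitem{gea} Gea-Banacloche J 2002 {\it Phys. Rev. A} {\bf 65} 022308
\bibitem{oza} Ozawa M 2002 {\it Phys. Rev. Lett.} {\bf 89} 057902
\bibitem{alb} Albert V V and Jiang L 2014 {\it Phys. Rev. A} {\bf 89} 022118
\bibitem{zhe} Zheng S-B and Guo G-C 2000 {\it Phys. Rev. Lett.} {\bf 85} 2392
\bibitem{dem} Demkov Yu N 1964 {\it Sov. Phys. JETP} {\bf 18} 138
\bibitem{woo} Wootters W K 1998 {\it Phys. Rev. Lett.} {\bf 80} 2245
\bibitem{ver} Verstraete F and Wolf M M 2002 {\it Phys. Rev. Lett.} {\bf 89} 170401
\bibitem{oll} Ollivier H and Zurek W H 2001 {\it Phys. Rev. Lett.} {\bf 88} 017901
\end{thebibliography}
\end{document}
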